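\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\supp}{supp}

\title{The Carlitz--McConnel theorem for unions of cyclotomic classes in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
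\begin{abstract}
Let $q=p^n$, and let $f:\F_q\to\F_q$ determine at most $(q+1)/2$ directions, all lying in a union of $r<d$ cosets of the subgroup of index $d$ in $\F_q^*$. Xiong and Yip proved that $f(x)=ax^{p^j}+b$ provided that $p\geq (2n-1)^2rd^2/(d-r)^2$. We show that no lower bound on $p$ is needed once $q$ is large in terms of $d$. We also show that $p\geq 289\,rd/(d-r)$ suffices for every $n$. For $r\le d/2$ this gives a condition linear in $d$, which is best possible up to the constant.
\end{abstract}
\maketitle

\section{Introduction}
In what follows, $p$ is a prime, $q=p^n$, $d\geq 2$ is a divisor of $q-1$, and $H$ is the subgroup of index $d$ in $\F_q^*$. The set of \emph{directions} of a function $f:\F_q\to\F_q$ is
\[
\cD_f=\left\{\frac{f(x)-f(y)}{x-y}: x,y\in\F_q,\ x\neq y\right\}.
\]
Our starting point is a classical rigidity theorem, due to Carlitz \cite{C60} for $d=2$ and to McConnel \cite{M62} in general.

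\begin{thm}[\cite{C60,M62}]\label{thm:CM}
If $\cD_f\subseteq H$, then
\begin{equation}\label{eq:form}
f(x)=ax^{p^j}+b\qquad\text{for some } a,b\in\F_q \text{ and } 0\le j\le n-1.
\end{equation}
\end{thm}

Recent proofs and extensions of Theorem~\ref{thm:CM} \cite{Cs,M20,Y25} rely on the work of Blokhuis, Ball, Brouwer, Storme, and Sz\H{o}nyi on directions. We need two consequences of its final form \cite[Theorem~1.1]{B03}.

\begin{thm}[\cite{B03,BBBSS99}]\label{thm:directions}
Let $f:\F_q\to\F_q$ satisfy $f(0)=0$.
\begin{enumerate}[(1)]
\item If $|\cD_f|\le (q+1)/2$, then $f$ is additive.
\item If $f$ is additive, then $f$ is linear over a subfield $\F_Q$ such that $Q=q$ or $|\cD_f|\geq q/Q+1$.
\end{enumerate}
\end{thm}

Yip \cite{Y25} obtained~\eqref{eq:form} when $\cD_f\subseteq D\subseteq \F_q^*$ and $|DD^{-1}D^{-1}|\le (q+1)/2$. A union of several cosets of $H$ need not satisfy this condition. Such unions were treated by Xiong and Yip \cite[Theorem~1.4]{XY26}, whose theorem is the closest earlier work.

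\begin{thm}[\cite{XY26}]\label{thm:XY}
Let $n\ge2$, and let $D$ be a union of $r$ cosets of $H$, where $1\le r\le d-1$. Suppose that $\cD_f\subseteq D$ and $|\cD_f|\le (q+1)/2$. If $p\geq (2n-1)^2rd^2/(d-r)^2$, then~\eqref{eq:form} holds.
\end{thm}

\subsection{Removing the lower bound on the characteristic}
For a fixed prime $p$, Theorem~\ref{thm:XY} applies to only finitely many fields. The reason is that its proof uses a character sum over $\F_p$, for which the available bound is trivial when $n\ge\sqrt p$. Our main result removes this restriction.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $D$ be a union of $r$ cosets of $H$, where $1\le r\le d-1$. Suppose that $\cD_f\subseteq D$ and $|\cD_f|\le (q+1)/2$. Then~\eqref{eq:form} holds under either of the conditions
\begin{enumerate}[(a)]
\item $n\geq d^{C}$;
\item $p\geq \min\{2n-1,17\}^2\cdot rd/(d-r)$.
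\end{enumerate}
In particular, \eqref{eq:form} holds whenever $q\geq\exp(d^{C+3})$, in every characteristic.
\end{thm}

The last assertion follows because $\log q<d^C\log(289d^2)\le d^{C+3}$ when (a) and (b) both fail. So for each $d$ only finitely many fields can contain an exception. Part (b) alone implies Theorem~\ref{thm:XY}. It bounds the factor $(2n-1)^2$ by a constant and saves a further factor $d/(d-r)$.

The hypothesis $|\cD_f|\le (q+1)/2$ is used only to make $f-f(0)$ additive. Thus we prove that, for $q\geq\exp(d^{C+3})$, an additive permutation of $\F_q$ other than $ax^{p^j}$ determines a direction in \emph{every} coset of $H$. In geometric terms this is an intersection problem for linear sets on a projective line. Special families of such sets were studied with algebraic curves in \cite{ZZ}.

When $r\le d/2$, the hypothesis on $|\cD_f|$ is automatic and we can say more. The next theorem should be compared with the condition $p\geq 2(2n-1)^2d$ in \cite[Corollary~1.5]{XY26}.

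\begin{thm}\label{thm:half}
There is an absolute constant $C$ with the following property. If $\cD_f$ lies in a union of at most $d/2$ cosets of $H$, then~\eqref{eq:form} holds under any one of the conditions
\begin{enumerate}[(a)]
\item $n\geq d^C$;
\item $p\geq 289d$;
\item $p\geq C\log d$ and $q\geq d^{C\log d}$;
\item $p\equiv 1\pmod d$.
\end{enumerate}
\end{thm}

The constant $289$ in (b) cannot be replaced by any constant below $1$. To see this, we extend an example given in \cite{XY26} for $q=25$.

\begin{ex}\label{ex}
Let $p\geq5$, $q=p^2$, and $d=p+1$, so that $H=\F_p^*$. Choose $\nu\in\F_p$ such that $\nu(\nu-1)$ is a nonzero square, and choose $u\in \F_q$ with $u^{p+1}=\nu$. The function $f(x)=x+ux^p$ has the $p+1$ directions $z$ with $(z-1)^{p+1}=\nu$, and they are nonzero.

For $z\ne0$ and $\lambda\in\F_p$, the condition $\lambda z\in\cD_f$ is a quadratic equation in $\lambda$ with discriminant
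\[
\nu(z+z^p)^2+(1-\nu)(z-z^p)^2.
\]
This never vanishes, since $z+z^p\in\F_p$ while $(z-z^p)^2$ is zero or a nonsquare in $\F_p$. Hence each coset of $H$ contains $0$ or $2$ directions, and $\cD_f$ lies in $d/2$ cosets.
\end{ex}

Two questions remain open. First, when $r>d/2$, we do not know whether the hypothesis on $|\cD_f|$ can be dropped for large $q$. Second, our threshold for $q$ is exponential in a power of $d$, whereas Example~\ref{ex} only shows that it cannot be less than quadratic. Theorem~\ref{thm:half}(c) reduces the threshold to $d^{O(\log d)}$ when $r\le d/2$ and $p\geq C\log d$.

The two parts of Theorem~\ref{thm:main} have different proofs. For (b), we apply Theorem~\ref{thm:directions} a second time, to the map $y\mapsto f(tf^{-1}(y))$. We then combine the character expansion of \cite{XY26} with a moment estimate in the style of Davenport--Erd\H{o}s \cite{DE52} and Burgess \cite{Bu62}. For (a), we show that a missing coset imposes inequalities between numbers of base-$p$ carries whenever certain permanents attached to $f$ are nonzero. These force $f$ to satisfy an equation of low degree, to which Weil's bound applies. The use of polynomial identities and base-$p$ expansions for this problem goes back to \cite{BL73,C60,M62}. The potential function in Section~\ref{sec:n} is modelled on Blackwell's approachability argument \cite{Bl56}.

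\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects lemmas on character sums, permanents, and carries. Section~\ref{sec:p} proves the results that impose a condition on $p$. Section~\ref{sec:n} proves part (a) of both theorems.

\section{Preliminaries}\label{sec:prelim}
Multiplicative characters are extended by $\chi(0)=0$. We use two known estimates.

\begin{lem}[Weil; see {\cite[Theorem~5.41]{LN97}}]\label{lem:Weil}
Let $\chi$ be a multiplicative character of $\F_q$ of order $d'>1$. Let $P\in\F_q[z]$ have $k$ distinct roots in $\overline{\F}_q$, at least one of multiplicity not divisible by $d'$. Then $|\sum_{z\in\F_q}\chi(P(z))|\le (k-1)\sqrt q$.
\end{lem}

\begin{lem}[{\cite[Theorem~3.2]{MY25}}; see also \cite{W97}]\label{lem:subfield}
Let $q=Q^N$. Let $s,t\in\F_q$ be nonconjugate over $\F_Q$, with $\F_Q(t)=\F_q$, and let $\chi_1,\chi_2$ be nontrivial multiplicative characters of $\F_q$. Then
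\[
\bigg|\sum_{\lambda\in\F_Q}\chi_1(s+\lambda)\chi_2(t+\lambda)\bigg|\le(2N-1)\sqrt Q.
\]
\end{lem}

Next, we set up notation for an additive permutation $f(x)=\sum_{u\in\Z_n}a_ux^{p^u}$, which we call a \emph{monomial} if it has only one term. Indices lie in $\Z_n$, and distances between them are cyclic.

The Dickson matrix of $f$ is the invertible matrix $M$ with entries $M_{ik}=a_{k-i}^{p^i}$. Note that $M_{i+1,k+1}=M_{ik}^p$. Let $X_0,\dots,X_{n-1}$ be variables, and put $Y_i=\sum_kM_{ik}X_k$. The substitution $X_k=x^{p^k}$ turns $Y_i$ into $f(x)^{p^i}$.

The adjoint $f^*$ of $f$ with respect to the trace form has Dickson matrix $M^T$. Since $\cD_f$ is the set of $c$ for which $x\mapsto f(x)-cx$ is not bijective, we have $\cD_{f^*}=\cD_f$. Also, $f^*$ is a monomial if and only if $f$ is.

A \emph{digit vector} is an element $b$ of $\{0,\dots,p-1\}^{\Z_n}$, identified with the integer $\sum_{i=0}^{n-1}b_ip^i$. Its \emph{weight} is $|b|=\sum_i b_i$. We write $X^b=\prod_i X_i^{b_i}$ and $Y^b=\prod_iY_i^{b_i}$, and $\be_i$ denotes the $i$-th unit vector. Let
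\[
\cA=\F_q[X_0,\dots,X_{n-1}]/(X_0^p,\dots,X_{n-1}^p).
\]
The ideal here is generated by the $p$-th powers of any basis of linear forms. Hence $\cA$ is a truncated polynomial ring in any such basis.

\begin{lem}\label{lem:top}
Let $P(X_0,\dots,X_{n-1})$ be homogeneous of degree $k$, and let $\overline P$ be the polynomial of degree less than $q$ representing the function $P(x,x^p,\dots,x^{p^{n-1}})$. Then every exponent of $\overline P$ has weight at most $k$. If $|l|=k$, then the coefficient of $x^l$ in $\overline P$ is the coefficient of $X^l$ in $P$.
\end{lem}
\begin{proof}
We obtain $\overline P$ by repeatedly replacing $X_i^p$ with $X_{i+1}$, and each replacement lowers the total degree.
\end{proof}

For $|b|=|l|$, let $M[b,l]$ be the square matrix in which row $i$ of $M$ is taken $b_i$ times and column $k$ is taken $l_k$ times. The coefficient of $X^l$ in $Y^b$ is $\per M[b,l]/\prod_k l_k!$. We call the pair $(b,l)$ \emph{linked} if this coefficient is nonzero. The pair $(0,0)$ is linked. A pair $(b,l)$ is linked for $f$ exactly when $(l,b)$ is linked for $f^*$.

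\begin{lem}\label{lem:perturb}
Let $B,B'$ be square matrices over $\F_q$ such that $\per B'\ne0$ and $B'-B$ has rank at most $\rho$. Then we can delete at most $(p-1)\rho$ rows and equally many columns of $B$ so that the remaining permanent is nonzero.
\end{lem}
\begin{proof}
By induction, it suffices to treat $B'=B+\alpha\beta^T$ with column vectors $\alpha,\beta$. Then
\[
\per B'=\sum_{|I|=|J|}|I|!\,\prod_{i\in I}\alpha_i\prod_{k\in J}\beta_k\cdot\per B_{I^c,J^c},
\]
and the terms with $|I|\geq p$ vanish.
\end{proof}

We now introduce carries. Put $m=(q-1)/d$, and let $j$ range over $1,\dots,d-1$. A block of $d$ cyclically consecutive digits of $jm$ forms the beginning of the base-$p$ expansion of the fractional part of $p^ij/d$, where $i$ depends only on the position of the block. Since $p^d>d$, no such block is identically $0$ or identically $p-1$. For the same reason, distinct values of $j$ have distinct blocks in each position.

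Call $b$ \emph{light} if $|b|<n/(d+1)$. A light vector has $d$ consecutive zeros, so $b+jm\not\equiv0\pmod{q-1}$. We reduce $b+jm$ into $[1,q-2]$ and define
\[
\kappa_j(b)=\frac{|b|+|jm|-|b+jm|}{p-1}.
\]
This is the number of carries in the cyclic addition of $b$ and $jm$. A carry leaves position $i$ only if $b$ is nonzero somewhere in $(i-d,i]$. This observation, together with multiplication by $p$, gives the following properties for light vectors.
\begin{enumerate}[({K}1)]
\item $0\le\kappa_j(b)\le d|b|$.
\item $\kappa_j(b+b')=\kappa_j(b)+\kappa_j(b')$ if the supports of $b$ and $b'$ are at distance greater than $d$.
\item If $b'$ is $b$ shifted up by one position, then $\kappa_{pj\bmod d}(b')=\kappa_j(b)$.
\end{enumerate}
Let $\tau$ be the order of $p$ modulo $d$. Then $\tau\mid n$ and $\tau<d$, and each $\kappa_j$ is invariant under shifts by multiples of $\tau$.

The next lemma translates a missing coset into a statement about carries.

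\begin{lem}\label{lem:key}
Let $f$ be an additive permutation with $\cD_f\cap H=\emptyset$, and let $(b,l)$ be a linked pair of light vectors. Then there are $j,j'$ with $\kappa_j(l)\geq\kappa_j(b)$ and $\kappa_{j'}(l)\le\kappa_{j'}(b)$.
\end{lem}
\begin{proof}
We may assume that $b\neq0$. For $x\neq0$, the element $(f(x)/x)^m$ is a $d$-th root of unity other than $1$. Hence
\[
\sum_{j=0}^{d-1}\sum_{x\in\F_q^*}f(x)^{b+jm}x^{-(l+jm)}=0.
\]
The inner sum is minus the coefficient of $x^{l+jm}$ in the reduced form of $f^{b+jm}$. By Lemma~\ref{lem:top}, it is nonzero for $j=0$, and it vanishes when $|l+jm|>|b+jm|$. So some $j\neq0$ has $|l+jm|\le|b+jm|$, that is, $\kappa_j(l)\geq\kappa_j(b)$. Applying this to $f^*$ gives $j'$.
\end{proof}

Finally, we construct four short vectors that single out any given $\kappa_j$.

\begin{lem}\label{lem:gadget}
Assume that $n>p(d+1)^2$, and let $1\le j_0\le d-1$. There are an index $i$ and digit vectors $g,g'$ supported in $[i,i+d]$, with $g_i=g'_i\le p-2$, such that
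\[
\kappa_j(g+\be_i)-\kappa_j(g)-\kappa_j(g'+\be_i)+\kappa_j(g')
\]
is at least $1$ for $j=j_0$ and is $0$ for $j\ne j_0$.
\end{lem}
\begin{proof}
Choose $i$ such that the $i$-th digit of $j_0m$ is nonzero. On $[i,i+d]$, let $g$ be complementary to $j_0m$, meaning that corresponding digits sum to $p-1$. Obtain $g'$ from $g$ by changing the digit in position $i+d$.

The difference $\kappa_j(g+\be_i)-\kappa_j(g)$ is the length of the run of digits $p-1$ in $g+jm$ that starts at $i$. This is the number of consecutive positions, starting at $i$, in which $g$ and $jm$ are complementary. The same description applies to $g'$. For $j\neq j_0$, both runs have length less than $d$, so they are equal. For $j=j_0$, the first has length at least $d+1$ and the second has length $d$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main}(b) and Theorem~\ref{thm:half}(b)--(d)}\label{sec:p}
By Theorem~\ref{thm:directions}(1), after subtracting $f(0)$ we may assume that $f$ is additive. Since $0\notin\cD_f$, it is a permutation. Suppose that $\cD_f\subseteq D$, where $D$ is a union of $r$ cosets of $H$, and put
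\[
\delta=\frac rd,\qquad \Theta=\frac{rd}{d-r}.
\]

\begin{prop}\label{prop:moment}
If $f$ is not a monomial, then $q=Q^N$ for some power $Q$ of $p$ and some $N\geq2$ such that
\begin{equation}\label{eq:Q}
Q<(2N-1)^2\Theta.
\end{equation}
Moreover, let $A=(1-\delta)Q$, and let $Z$ be a binomial random variable with parameters $(Q,\delta)$, minus its mean. Then for every integer $k\geq1$,
\begin{equation}\label{eq:moment}
1\le \frac{rQ\,\E Z^{2k}}{A^{2k}}+\frac{2k\,rQ\,\Theta^k}{\sqrt q}.
\end{equation}
\end{prop}
\begin{proof}
Choose $t$ with $\F_p[t]=\F_q$. Apply Theorem~\ref{thm:directions}(2) to the additive map $\varphi(y)=f(tf^{-1}(y))$, and let $\F_Q$ be the resulting subfield.

For $\lambda\in\F_Q$, the additive map $x\mapsto f^{-1}(\lambda f(x))$ commutes with multiplication by $t$. It is therefore multiplication by an element of $\F_q$. This defines a field embedding of $\F_Q$ in $\F_q$, so there is a power $\sigma$ of $p$ such that
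\[
f(\lambda x)=\lambda^\sigma f(x)\qquad(\lambda\in\F_Q,\ x\in\F_q).
\]
As $f$ is not a monomial, $q=Q^N$ with $N\geq2$. Hence the set $S=\{s\in\F_q:s^\sigma\in\cD_\varphi\}$ has at least $q/Q+1$ elements.

Let $s\in S$. Write $s^\sigma=f(tv)/f(v)$ with $v\ne0$, and put $a=f(v)/v\in D$. For every $\lambda\in\F_Q$,
\begin{equation}\label{eq:inD}
a\,\frac{(s+\lambda)^\sigma}{t+\lambda}=\frac{f((t+\lambda)v)}{(t+\lambda)v}\in D.
\end{equation}

Let $\chi$ be a character of order $d$, and write $\mathbf 1_D-\delta=\sum_{j=1}^{d-1}c_j\chi^j$ on $\F_q^*$. Parseval's identity gives $\sum|c_j|^2=\delta(1-\delta)$. So $c=\sum|c_j|$ satisfies
\[
c^2<d\delta(1-\delta)=(1-\delta)^2\Theta.
\]
For $a\in\F_q^*$, define a real-valued function on $\F_q$ by
\[
F_a(s)=\sum_{\lambda\in\F_Q}\sum_{j=1}^{d-1}c_j\chi^j\bigg(a\,\frac{(s+\lambda)^\sigma}{t+\lambda}\bigg).
\]
It depends only on the coset $aH$. By~\eqref{eq:inD}, each $s\in S$ satisfies $F_a(s)=A$ for some $a\in D$.

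Since $|S|>Q^{N-1}\geq N$, some $s\in S$ is not conjugate to $t$ over $\F_Q$. Lemma~\ref{lem:subfield} then gives $A\le c(2N-1)\sqrt Q$, which proves~\eqref{eq:Q}.

Next, choose $a$ such that $F_a(s)=A$ for at least $q/(rQ)$ values of $s$. Expand $\sum_{s\in\F_q}F_a(s)^{2k}$ over the tuples $(\lambda_i,j_i)_{i\le 2k}$. Call a tuple balanced if $d$ divides $\sum_{i:\lambda_i=\lambda}j_i$ for every $\lambda$. For a balanced tuple, the character sum over $s$ is within $2k$ of $q$. For any other tuple, its modulus is at most $(2k-1)\sqrt q$ by Lemma~\ref{lem:Weil}.

The sum of $\prod_i c_{j_i}$ over the balanced tuples is the $2k$-th moment of $\sum_\lambda\sum_jc_j\zeta_\lambda^j$, where the $\zeta_\lambda$ are independent uniform $d$-th roots of unity. This random variable has the same distribution as $Z$. Therefore
\[
\frac{q}{rQ}A^{2k}\le q\,\E Z^{2k}+2k\sqrt q\,(cQ)^{2k}\le q\,\E Z^{2k}+2k\sqrt q\,A^{2k}\Theta^k,
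\]
which is~\eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that $f$ is not a monomial. Since $Q\geq p$ and $N\le n$, inequality~\eqref{eq:Q} forces $N\geq10$. Thus $Q\geq289\Theta$ and $A\geq289r$.

The variable $Z$ is a sum of $Q$ independent centered variables, each bounded by $1$ and of variance at most $1-\delta$. Counting the partitions of a six-element set without singletons, we get
\[
\E Z^6\le15A^3+25A^2+A\le16A^3.
\]
Note that $rQ=\Theta A$ and $r\le\Theta\le2r^2$. For $k=3$, the right side of~\eqref{eq:moment} is therefore at most
\[
\frac{16\Theta}{A^2}+\frac{6\Theta^4}{Q^4}\le\frac{32}{289^2}+\frac{6}{289^4}<1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}(b)--(d)]
Here $r\le d/2$, so $|\cD_f|\le(q-1)/2$ and $\Theta\le d$. Part (b) now follows from Theorem~\ref{thm:main}(b).

For (c), suppose that $f$ is not a monomial, and take $k=\lceil\log_2d\rceil+2$ in Proposition~\ref{prop:moment}. For large $C$ we have $Q\geq16k$. Hoeffding's inequality $\Pr(|Z|\geq x)\le2e^{-2x^2/Q}$ gives $\E Z^{2k}\le2\,k!\,(Q/2)^k$. Since $A\geq Q/2$ and $r\le2^{k-3}$, the first term in~\eqref{eq:moment} is at most
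\[
4kr(2k/Q)^{k-1}\le4k\cdot4^{-k}<1/2.
\]
By~\eqref{eq:Q}, we have $Q\le4d(\log_2q)^2$. So the second term is at most $8kd^{k+2}(\log_2q)^2/\sqrt q$, which is less than $1/2$ when $q\geq d^{C\log d}$ and $C$ is large. This contradicts~\eqref{eq:moment}.

For (d), put $s=(p-1)/d$, so that every digit of $m$ equals $s$. Let $\zeta$ run over the $r$ values of $z^m$ on $D$. Then $\prod_\zeta(f(x)^m-\zeta x^m)$ vanishes on $\F_q$, so $\prod_\zeta(Y^m-\zeta X^m)=0$ in $\cA$ by Lemma~\ref{lem:top}. Multiplying by $X_0^{p-s}$, we obtain
\[
X_0^{p-s}\prod_iY_i^{rs}=0\quad\text{in }\cA.
\]
Write $X_0$ in the basis $(Y_i)$, and suppose that two of the $Y_i$ occur. Since $p-s\le p-1\le2(p-1-rs)$, the power $X_0^{p-s}$ contains a monomial in these two forms with both exponents at most $p-1-rs$. The displayed product is then nonzero, a contradiction. So $X_0$ is a multiple of a single $Y_i$, and $f$ is a monomial.
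\end{proof}

\section{Proofs of Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:half}(a)}\label{sec:n}
As before, we may assume that $f$ is an additive permutation. After scaling $f$, we may assume that the missing coset is $H$. By Theorem~\ref{thm:main}(b), we may also assume that $p<289d^2\le d^{11}$. Both statements therefore follow from the next proposition.

\begin{prop}\label{prop:main}
There is an absolute constant $C_0$ such that, if $n\geq(pd)^{C_0}$, then every additive permutation $f$ of $\F_q$ with $\cD_f\cap H=\emptyset$ is a monomial.
\end{prop}

The rest of the section proves this proposition. Call a quantity \emph{small} if it is at most $(pd)^{O(1)}$, where the implied constant is absolute and does not depend on $C_0$. We take $C_0$ so large that $n$ exceeds each of the finitely many small quantities needed below. In particular, all digit vectors to which we apply $\kappa_j$ are light. Put
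\[
w=p(d+1),\qquad \Lambda=dw.
\]
The four vectors in Lemma~\ref{lem:gadget} have weight at most $w$. By (K1), we have $0\le\kappa_j(a)\le\Lambda$ whenever $|a|\le w$.

We first show that the rows of $M$ satisfy a short recurrence with a sparse right side.

\begin{claim}\label{claim:rec}
After possibly replacing $f$ with $f^*$, there are a small integer $R$ and a relation
\begin{equation}\label{eq:rec}
Y_0+\sum_{k=1}^R\alpha_kY_{-k}=\sum_{u\in\Gamma}\beta_uX_u,
\end{equation}
where $\Gamma\subseteq\Z_n$, $1\le|\Gamma|\le R$, $\alpha_k\in\F_q$, and $\beta_u\in\F_q^*$.
\end{claim}

\begin{poc}
\emph{Step 1: an extremal pair.}
Put $\gamma=1/(8w)$ and $T=d^2\Lambda^2/\gamma$. Among the linked pairs of weight at most $dT^2+w$, choose $(b,l)$ to minimize
\[
|b|+\sum_{j=1}^{d-1}z_j^2,\qquad\text{where } z_j=\max\{0,\ T+\kappa_j(b)-\kappa_j(l)\}.
\]
Comparison with $(0,0)$ shows that $|b|\le dT^2$. By Lemma~\ref{lem:key}, $z^*=\max_jz_j$ is at least $T$. Define
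\[
\Psi=\sum_{j=1}^{d-1}\frac{z_j}{z^*}\,\kappa_j.
\]
Let $\cN$ be the set of indices within distance $d$ of $\supp b\cup\supp l$. Its size is small.

Call $(b',l')$ an \emph{extension} if both vectors vanish on $\cN$, $|b'|=|l'|\le w$, and $(b+b',l+l')$ is linked. For an extension, put $\Delta_j=\kappa_j(l')-\kappa_j(b')$, so that $|\Delta_j|\le\Lambda$. By (K2), passing to $(b+b',l+l')$ replaces $z_j$ with a nonnegative number that is at most $|z_j-\Delta_j|$. Minimality gives $0\le w-2\sum_jz_j\Delta_j+d\Lambda^2$. Hence
\begin{equation}\label{eq:stuck}
\Psi(l')\le\Psi(b')+\gamma/d\qquad\text{for every extension }(b',l').
\end{equation}

Extensions can be read off from a polynomial. Let $b'$ vanish on $\cN$, with $|b'|\le w$. View $Y^{b+b'}\in\cA$ as a polynomial in the variables $X_k$ with $k\in\cN$, and let $F_{b'}$ be the coefficient of $X^l$. The monomials of $F_{b'}$ are exactly the $X^{l'}$ for which $(b',l')$ is an extension.

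Let $W_0$ be the span of the $X_k$ and $Y_k$ with $k\in\cN$. Split each $Y_i$ into its parts inside and outside $\cN$, and expand $Y^{b+b'}$. The outside part of $Y_i$ is congruent to $Y_i$ modulo $W_0$, and it lies in $W_0$ if $i\in\supp b$. It follows that
\begin{equation}\label{eq:F}
F_{b'}\in\F_q[W_0,\ Y_i\ (i\in\supp b')],\qquad F_{b'}\equiv cY^{b'}\pmod{W_0\cA},
\end{equation}
where $c\neq0$ is the coefficient of $X^l$ in $Y^b$.

\medskip
\emph{Step 2: the linear part of $\Psi$.}
Divide $M$ into blocks according to the residues of the row and column indices modulo $\tau$. Since $M_{i+1,k+1}=M_{ik}^p$, the rank of the block $(t,t+u)$ depends only on $u\in\Z_\tau$. Call $u$ \emph{heavy} if this rank exceeds $2|\cN|$.

If $u$ is heavy, then for each $t$ there is an extension $(\be_i,\be_k)$ with $i\equiv t$ and $k\equiv t+u\pmod\tau$. Otherwise, by~\eqref{eq:F}, every row of the block $(t,t+u)$ would lie in the projection of $W_0$ to the columns of that block. This is impossible because $\dim W_0\le2|\cN|$. So~\eqref{eq:stuck} gives $\Psi(\be_{t+u})\le\Psi(\be_t)+\gamma/d$ for all $t$.

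The heavy elements generate a subgroup $\tau'\Z_\tau$, where $\tau'\mid\tau$. Each element of this subgroup is a sum of fewer than $d$ heavy elements. Hence $|\Psi(\be_i)-\Psi(\be_k)|\le\gamma$ whenever $i\equiv k\pmod{\tau'}$. We also record that
\begin{equation}\label{eq:blocks}
\text{the block $(t,t')$ has rank at most $2|\cN|$ if $t\not\equiv t'\pmod{\tau'}$.}
\end{equation}

The \emph{type} of a digit vector is the list of its weights in the residue classes modulo $\tau'$. Put
\[
\Psi^*(a)=\Psi(a)-\sum_ia_i\Psi(\be_{\bar\imath}),
\]
where $\bar\imath\in[0,\tau')$ is the residue of $i$. Then $\Psi-\Psi^*$ depends only on the type, and $|\Psi^*(\be_i)|\le\gamma$. Moreover, $\Psi^*$ satisfies (K2) and is invariant under shifts by multiples of $\tau$.

\medskip
\emph{Step 3: a vector that cannot be split.}
Apply Lemma~\ref{lem:gadget} with an index $j_0$ for which $z_{j_0}=z^*$. The alternating sum of $\Psi^*$ over the four vectors is at least $1$, since the linear part cancels. So one of them satisfies $|\Psi^*|\geq1/4>\gamma(2w-1)$. We may thus choose a nonzero digit vector $h$ of least weight with
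\[
|\Psi^*(h)|>\gamma(2|h|-1),
\]
and we have $2\le|h|\le w$.

Call a vector \emph{split} if it is the sum of two nonzero vectors whose supports are at distance greater than $d$. If $a$ is split and $|a|=|h|$, then (K2) and the minimality of $|h|$ give
\[
|\Psi^*(a)|\le\gamma(2|h|-2)<|\Psi^*(h)|-\gamma.
\]
In particular, $h$ is not split. If a vector of weight at most $w$ is not split, then any two points of its support are within distance $\Lambda$.

A \emph{copy} of $h$ will mean a shift of $h$ by a multiple of $\tau$ that vanishes on $\cN$. Let $h'$ be a copy, and let $a$ be a split vector of the same type. If $\Psi^*(h)<0$, then $\Psi(a)>\Psi(h')+\gamma$, so $(h',a)$ is not an extension by~\eqref{eq:stuck}. If $\Psi^*(h)>0$, then in the same way $(a,h')$ is not an extension.

In the second case, we replace $f$ with $f^*$ and interchange $b$ and $l$. Statements~\eqref{eq:F} and~\eqref{eq:blocks} remain valid, with $Y_i$, $W_0$, and $F_{b'}$ now defined from $f^*$. In both cases we obtain the following.
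\begin{equation}\label{eq:nosplit}
\text{For every copy $h'$, no monomial of $F_{h'}$ with the type of $h$ is split.}
\end{equation}

\emph{Step 4: the recurrence.}
Types define a grading of $\cA$. For $t\in\Z_{\tau'}$, let $\pi_t$ project a linear form onto the variables $X_k$ with $k\equiv t\pmod{\tau'}$. Let $W$ be spanned by the spaces $\pi_tW_0$ and the forms $\pi_tY_i$ with $i\not\equiv t\pmod{\tau'}$, for all $t$. Then $W$ is graded and contains $W_0$. Its dimension is small by~\eqref{eq:blocks}, and $Y_i\equiv\pi_iY_i\pmod W$ for every $i$.

Fix a copy $h'$, and let $G$ be the component of $F_{h'}$ with the type of $h$. The space $W'$ spanned by $W$ and the $Y_i$ with $i\in\supp h'$ is also graded. Taking components in~\eqref{eq:F}, we get
\begin{equation}\label{eq:G}
G\in\F_q[W'],\qquad G\equiv cY^{h'}\pmod{W\cA}.
\end{equation}

Let $E$ be the set of $k$ such that $X_k$ occurs in $G$. For $k\in E$, the derivative $\partial G/\partial X_k$ is nonzero and homogeneous of degree $|h|-1\geq1$. By~\eqref{eq:nosplit}, it involves only variables within distance $\Lambda$ of $k$. The derivatives at elements of $E$ that are pairwise more than $2\Lambda$ apart are therefore linearly independent. On the other hand, by~\eqref{eq:G} and the chain rule, all the partial derivatives of $G$ lie in a space of dimension at most $\dim W'$. Thus $|E|\le(4\Lambda+1)\dim W'$, which is small.

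Let $W''$ be spanned by $W$ and the $X_k$ with $k\in E$. Then $G\in W''\cA$, so $Y^{h'}\in W''\cA$ by~\eqref{eq:G}. Since $\cA$ is a truncated polynomial ring in any basis of linear forms, the $Y_i$ with $i\in\supp h'$ must be linearly dependent modulo $W''$. In other words, some nontrivial combination of them is the sum of an element of $W$ and a linear form in a small number of the $X_k$.

Finally, take $\dim W+1$ copies of $h$ with disjoint supports, all inside an interval of small length that avoids $\cN$. A nontrivial linear combination of the resulting relations eliminates the terms in $W$. This expresses a nontrivial combination of the $Y_i$ from that interval as a linear form in a small number of the $X_k$. The form is nonzero because $M$ is invertible. Shifting the indices and scaling gives~\eqref{eq:rec}.
\end{poc}

Next, we show that the right side of~\eqref{eq:rec} is also confined to a short interval. Define the small integers
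\[
K=6Rp\Lambda+1,\qquad L=5d(d-1)\tau K.
\]

\begin{claim}\label{claim:arc}
The set $\Gamma$ is contained in an interval of length at most $RL$.
\end{claim}

\begin{poc}
Suppose not. Then at least two cyclic gaps of $\Gamma$ exceed $L$. That is, there are distinct $u,v\in\Gamma$ such that $(u,u+L]$ and $(v,v+L]$ contain no element of $\Gamma$. We construct a linked pair that violates Lemma~\ref{lem:key}.

For $z\in\Z_n$, consider the intervals of rows and columns
\begin{align*}
I_1&=[0,L),& I_2&=z-u+[0,L),& I_3&=z-v+[0,L),\\
J_1&=u+[0,L),& J_2&=v+[0,L),& J_3&=z+[0,L).
\end{align*}
Choose $z$ so that $I_1$ is disjoint from $I_2\cup I_3$ and $J_3$ is disjoint from $I_1+\Gamma$. This excludes at most $2L(R+2)$ values. The three row intervals are then pairwise disjoint, and so are the three column intervals. We call the position $t\in[0,L)$ of an index within its interval its \emph{time}.

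Applying Frobenius to~\eqref{eq:rec}, we have for every $i$
\[
Y_i=Z_i-\sum_{k=1}^R\alpha_k^{p^i}Y_{i-k},\qquad\text{where } Z_i=\sum_{s\in\Gamma}\beta_s^{p^i}X_{i+s}.
\]
On each row interval, define $Y_i'$ by the same recurrence, omitting the terms whose index precedes the interval. Then $Y_i-Y_i'$ lies in the span of the $R$ forms $Y_k$ preceding the interval. Hence the matrix $M'$ with rows $Y'_i$ differs from the corresponding rows of $M$ by a matrix of rank at most $3R$.

Each $Y_i'$ is $Z_i$ plus a combination of forms $Z_{i'}$ with earlier times in the same interval. So the block $I_1\times J_3$ of $M'$ is zero. By the choice of $u$ and $v$, each of the blocks
\[
I_1\times J_1,\qquad I_1\times J_2,\qquad I_2\times J_3,\qquad I_3\times J_3
\]
is lower triangular with nonzero diagonal.

Let $b$ and $l$ be digit vectors supported on the row and column intervals, respectively, such that for every time $t$,
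\begin{equation}\label{eq:balance}
b_t=l_{u+t}+l_{v+t},\qquad b_{z-u+t}+b_{z-v+t}=l_{z+t}.
\end{equation}
Then $M'[b,l]$ is block triangular, with one diagonal block for each equation in~\eqref{eq:balance}. Each diagonal block has size less than $p$, has nonzero entries, and has all rows equal or all columns equal. Therefore $\per M'[b,l]\neq0$.

We now choose $b$ and $l$. Divide $[0,L)$ into slots of length $5d$. Assign $K$ slots to each pair $(j_0,\epsilon)$ with $1\le j_0\le d-1$ and $\epsilon\in\Z_\tau$. In such a slot, pick a time $t_0\equiv\epsilon\pmod\tau$ whose offset from the start of the slot lies in $[d,2d)$. Take $i,g,g'$ from Lemma~\ref{lem:gadget} for $j_0$. Place the following six patterns in the six intervals, shifted so that position $i$ falls at time $t_0$:
\[
\begin{array}{ccc|ccc}
I_1&J_1&J_2&I_2&I_3&J_3\\ \hline
g+\be_i&g&\be_i&g'&\be_i&g'+\be_i
\end{array}
\]
Then~\eqref{eq:balance} holds, and distinct patterns of $b$, or of $l$, are at distance greater than $d$.

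Put $\bar\kappa_j=\sum_{k=0}^{\tau-1}\kappa_{p^kj\bmod d}$. As $\epsilon$ varies, each pattern $a$ occurs $K$ times with each shift modulo $\tau$. By (K3), these occurrences contribute $K\bar\kappa_j(a)$ in total, whichever interval they lie in. By (K2) and Lemma~\ref{lem:gadget}, for every $j$,
\[
\kappa_j(b)-\kappa_j(l)=K\sum_{j_0=1}^{d-1}\big(\bar\kappa_j(g+\be_i)-\bar\kappa_j(g)-\bar\kappa_j(g'+\be_i)+\bar\kappa_j(g')\big)\geq K,
\]
where $i,g,g'$ depend on $j_0$.

By Lemma~\ref{lem:perturb}, we can lower digits of $b$ and $l$, by at most $3Rp$ units in each vector, to get a pair $(b^\circ,l^\circ)$ that is linked for $M$. This alters at most $6Rp$ patterns, and the contribution of each altered pattern to $\kappa_j$ changes by at most $\Lambda$. Since $K>6Rp\Lambda$, we get $\kappa_j(b^\circ)>\kappa_j(l^\circ)$ for every $j$. This contradicts Lemma~\ref{lem:key}.
\end{poc}

It remains to apply Weil's bound. As an identity of functions, \eqref{eq:rec} reads
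\[
f(x)+\sum_{k=1}^R\alpha_kf(x)^{p^{-k}}=\sum_{u\in\Gamma}\beta_ux^{p^u}.
\]
Take adjoints and use Claim~\ref{claim:arc}. We obtain a power $\sigma$ of $p$ and nonzero additive polynomials $P_1,P_2\in\F_q[z]$, of degree at most $p^{RL}$, such that
\[
f^*(P_1(z))=P_2(z)^\sigma\qquad(z\in\F_q).
\]

Fix $x\in\F_q$, and write $f^*(x)=y^\sigma$. Then $f^*(P_1(z)+x)=(P_2(z)+y)^\sigma$. Let $\chi$ be a character of order $d$. Since $\cD_{f^*}\cap H=\emptyset$, we have
\[
\sum_{j=1}^{d-1}\chi^j\big((P_2(z)+y)^\sigma(P_1(z)+x)^{d-1}\big)=-1
\]
for every $z\in\F_q$ with $P_1(z)+x\neq0$. For the remaining $z$, the sum is $0$.

Every root of $P_1+x$ or $P_2+y$ has multiplicity a power of $p$. Suppose that these two polynomials have different sets of roots in $\overline\F_q$. Then the polynomial inside $\chi^j$ has a root of multiplicity prime to $d$. Summing over $z$ and using Lemma~\ref{lem:Weil} gives
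\[
q-p^{RL}\le2dp^{RL}\sqrt q,
\]
which is false because $RL$ is small. So $P_1+x$ and $P_2+y$ have the same roots, for every $x$.

The case $x=0$ shows that $P_1=c_1P^{p^{k_1}}$ and $P_2=c_2P^{p^{k_2}}$ for some $P\in\F_q[z]$, $c_1,c_2\in\F_q^*$, and $k_1,k_2\geq0$. For general $x$, evaluating at a common root of $P_1+x$ and $P_2+y$ gives
\[
y=-c_2(-x/c_1)^{p^{k_2-k_1}}.
\]
Thus $f^*$ is a monomial, and so is $f$. This proves Proposition~\ref{prop:main}, and with it Theorems~\ref{thm:main} and~\ref{thm:half}. \qed

\end{document}
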